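\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}

\title[Type I ancient solutions without uniform parabolicity]{Convex ancient solutions of Type I without uniform parabolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every concave one-homogeneous speed defined on the positive cone, the only convex ancient solutions of Type I are shrinking spheres and cylinders. This removes three hypotheses from a theorem of Lynch: inverse-concavity, the existence of a splitting theorem, and uniform parabolicity. We then show that the same statement for convex speeds is false in every dimension $n \geq 2$.
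\end{abstract}

\maketitle

\section{Introduction}

Singularities of geometric flows are modelled on ancient solutions, and one expects the models whose curvature obeys a scale-invariant bound to be the most rigid. For convex hypersurfaces moving by a nonlinear function of curvature, this rigidity has been established under assumptions which keep the equation uniformly parabolic. We investigate what happens when the equation is allowed to degenerate.

An \textbf{admissible speed} is a smooth, positive, symmetric function $\gamma$ on an open, symmetric, convex cone $\Gamma \subset \R^n$ which is homogeneous of degree one and has positive partial derivatives. A \textbf{$\gamma$-flow} is a family of hypersurfaces $M_t = F(M,t) \subset \R^{n+1}$ with $\partial_t F = -G\nu$, where $\nu$ is the outward unit normal, $G = \gamma(\lambda)$, and $\lambda \in \Gamma$ lists the eigenvalues $\lambda_1 \leq \dots \leq \lambda_n$ of the second fundamental form $A$. The flow is \textbf{convex} if each $F(\cdot,t)$ is an embedding onto the boundary of an open convex set $\Omega_t$. An ancient flow $\{M_t\}_{t \leq 0}$ is of \textbf{Type I} if
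\begin{equation}\label{eq:TypeI}
\sup_{t \leq 0}\, \sup_{M_t} \sqrt{1-t}\,|A| < \infty.
\end{equation}
As in \cite{Lyn}, this is a bound on the full second fundamental form and not just on the speed. We take $n \geq 2$ and write $\Gamma_+ := \{\lambda_i > 0\}$ for the positive cone.

\begin{theorem}\label{thm:concave}
Let $\gamma$ be a concave admissible speed whose domain contains $\Gamma_+$. Then every convex ancient $\gamma$-flow of Type I is a shrinking round sphere or a shrinking round cylinder $\R^m \times S^{n-m}$.
\end{theorem}

The closest earlier result is due to Lynch \cite[Theorem 1.2]{Lyn}. For concave speeds it reaches the same conclusion under three further hypotheses. The speed must be inverse-concave, meaning that $\gamma(\lambda_1^{-1},\dots,\lambda_n^{-1})^{-1}$ is defined and concave on $\Gamma_+$. It must admit a splitting theorem, by which zero principal curvatures force a Euclidean factor. Lastly, the solution must be \textbf{uniformly parabolic}, meaning that $\lambda/G$ stays in a compact subset of $\Gamma$. When $\Gamma = \Gamma_+$ the last condition amounts to assuming that the solution is uniformly pinched. Theorem \ref{thm:concave} applies without any such restriction to the quotients $(\sigma_k/\sigma_l)^{1/(k-l)}$, to the two-harmonic mean of Brendle-Huisken \cite{BH}, and to all power means of exponent $p \leq 1$. Those with $p<-1$ are not inverse-concave.

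For mean curvature flow, the compact case goes back to Huisken-Sinestrari \cite{HS} (see also Haslhofer-Hershkovits \cite{HH}) and the general case to \cite{Lyn}. Bamler-Lai \cite{BL} have since classified all ancient asymptotically cylindrical mean curvature flows. For nonlinear speeds, Langford-Lynch \cite{LL} treated compact uniformly parabolic solutions of Type I, including flows by strictly concave speeds, and pinched solutions were classified in \cite{LL} and by Risa-Sinestrari \cite{RS}. Cogo-Lynch-Vi\v{c}\'anek Mart\'inez \cite{CLV} classified noncompact, noncollapsed, uniformly two-convex solutions for a class of speeds. Recently Sheng-Zhu \cite{SZ} characterised the noncollapsed convex ancient solutions, assuming upper bounds for $|A|/G$ and for the derivative of $\gamma$. Neither bound is assumed in Theorem \ref{thm:concave}.

The argument in \cite{Lyn} passes to a smooth blow-down limit, which is not available for a degenerate equation. We work instead with the maximum principle on the solution itself. The starting point is that a concave speed cannot lose ellipticity in a direction in which the hypersurface is nearly flat. This is enough to run a two-point maximum principle, which shows that a solution containing no line is compact. For a compact solution we follow a monotone pinching quantity back to $t=-\infty$. We show that the gradient terms in its evolution equation can be small there only if the solution is umbilic.

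\subsection{Other speeds}
For uniformly parabolic solutions, the first half of this argument needs no structural condition on the speed.

\begin{theorem}\label{thm:uniform}
Let $\gamma$ be any admissible speed. Every uniformly parabolic convex ancient $\gamma$-flow of Type I has the form $\R^m \times M_t^\perp$, where $0 \leq m \leq n-1$ and $M_t^\perp$ is compact. If $\gamma$ is convex or concave, then $M_t^\perp$ is a round sphere.
\end{theorem}

Lynch's theorem covers convex speeds as well as concave ones, so it is natural to ask whether uniform parabolicity can be removed for these too. It cannot.

\begin{theorem}\label{thm:example}
For each $n \geq 2$ there is a convex admissible speed $\gamma$ on $\Gamma_+$ which admits a compact, strictly convex ancient $\gamma$-flow of Type I that is not a shrinking sphere.
\end{theorem}

The example emerges from a self-similar solution which has a zero principal curvature along its equator, where the speed degenerates. The related fact that cylindrical regions can persist under degenerate flows was observed by Andrews-McCoy-Zheng \cite{AMZ}. Our speed is built for the purpose, and we do not decide what happens for particular degenerate convex speeds such as $|A|$.

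\subsection{Outline}
Section \ref{sec:estimates} contains the basic curvature and ellipticity estimates. We rule out noncompact solutions without lines in Section \ref{sec:noncompact}, and finish the proofs of Theorems \ref{thm:concave} and \ref{thm:uniform} in Section \ref{sec:compact}. Theorem \ref{thm:example} is proved in Section \ref{sec:example}.

\section{Curvature estimates}\label{sec:estimates}

We regard $\gamma$ also as a function of symmetric matrices, which preserves convexity and concavity. Set
\[a^{ij} := \frac{\partial \gamma}{\partial A_{ij}}, \qquad \kappa := a^{ij}A^2_{ij}, \qquad \LL := \nabla_t - a^{ij}\nabla_i\nabla_j,\]
where $\nabla_t$ is the metric-compatible time derivative, and write $|\nabla T|_a^2 := a^{ij}\langle \nabla_i T, \nabla_j T\rangle$. The matrices $a$ and $A$ commute and $a^{ij}A_{ij} = G$. On a convex solution we therefore have $0 \leq aA \leq GI$ and $0 \leq \kappa \leq \lambda_n G$. The standard evolution equations \cite{And} are
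\begin{equation}\label{eq:evol}
\begin{gathered}
\LL x = 0, \qquad \LL \nu = \kappa \nu, \qquad \LL G = \kappa G, \qquad \LL (x\cdot\nu) = \kappa\, x \cdot \nu - 2G,\\
\LL A_{ij} = \kappa A_{ij} + \ddot\gamma(\nabla_i A, \nabla_j A).
\end{gathered}
\end{equation}
In particular, for any $p \in \R^{n+1}$ and any $t_0$,
\begin{equation}\label{eq:J}
J := (x-p)\cdot \nu + 2(t-t_0)G \qquad \text{solves} \qquad \LL J = \kappa J.
\end{equation}
The use of this function goes back to Smoczyk \cite{Smo}; see also \cite{AMZ}.

Until the end of Section \ref{sec:compact}, $\{M_t = \partial\Omega_t\}_{t \leq 0}$ is a convex ancient $\gamma$-flow of Type I with $0 \in \Omega_0$, and one of the following holds:
\begin{itemize}
\item[(C)] $\gamma$ is concave and $\Gamma_+ \subset \Gamma$;
\item[(U)] the flow is uniformly parabolic.
\end{itemize}
Positive constants $c$ and $C$ may depend on the solution. By a \textbf{rescaling} we mean a flow $\{r^{-1}M_{r^2t}\}_{t \in [-2,-1]}$ with $r \geq 1$. Constants never depend on $r$.

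\subsection{Tangent cone at infinity}
Since $G \leq \gamma(\lambda_n,\dots,\lambda_n) \leq C/\sqrt{1-t}$, integrating the speed as in \cite{Lyn} gives
\begin{equation}\label{eq:envelope}
\Omega_0 \subset \Omega_t \subset \Omega_0 + B(0,C\sqrt{1-t}).
\end{equation}
Hence the tangent cone at infinity $\TT := \{v : \Omega_t + v \subset \Omega_t\}$ does not depend on $t$. If $\R^m$ is the largest linear subspace of $\TT$, then $M_t = \R^m \times M_t^\perp$, and $m \leq n-1$ because $G>0$.

The factor $M_t^\perp$ is a Type I flow by the admissible speed $\gamma(0,\cdot)$, defined on the cone $\{\mu : (0,\mu) \in \Gamma\}$. Convexity, concavity and (U) all pass to this factor. So does (C): if $(0,\lambda') \in \Gamma$ and $\mu$ has positive entries, then for small $\varepsilon>0$,
\[(0,\mu) = \varepsilon(0,\lambda') + (0,\mu - \varepsilon\lambda') \in \Gamma + \overline\Gamma \subset \Gamma.\]
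If $m = n-1$, then $M_t^\perp$ moves by a multiple of its curvature. By Bourni-Langford-Tinaglia \cite{BLT} it is a shrinking circle, an Angenent oval or a grim reaper, and only the first of these is of Type I.

\emph{We may therefore assume from now on that $n \geq 2$ and that $\TT$ contains no line.} Then $M$ is connected, and our task is to show that it is compact and, when $\gamma$ is convex or concave, round.

If $\TT \neq \{0\}$, fix a unit vector $e \in \TT$ with $e \cdot v > 0$ for all $v \in \TT\setminus\{0\}$. Such a vector exists, since otherwise we could separate $\TT$ from the interior of its dual cone and obtain a nonzero $v \in \TT$ with $v \cdot \TT \leq 0$. If $\TT = \{0\}$, let $e$ be any unit vector. Put $z := x \cdot e$. We have $|x| \leq C(z + C)$ in $\Omega_0$, so by \eqref{eq:envelope},
\begin{equation}\label{eq:proper}
|x| \leq C\big(z + C\sqrt{1-t}\big) \qquad \text{in } \overline{\Omega}_t.
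\end{equation}
This gives a maximum principle which needs no bounds on $a$.

\begin{lemma}\label{lem:MP}
Let $b = 0$ or $b = \kappa$. Suppose $u$ is smooth and bounded below on $M \times [t_0,0]$, and $\LL u \geq bu$. If $u \geq 0$ at time $t_0$, then $u \geq 0$ everywhere.
\end{lemma}

\begin{proof}
Choose $C$ so that $b < C$ and $z + C \geq 1$ on $M \times [t_0,0]$. For $\varepsilon > 0$ the function $u_\varepsilon := u + \varepsilon \exp(Ct)(z+C)$ is positive at time $t_0$, tends to $+\infty$ at infinity, and satisfies $\LL u_\varepsilon > bu_\varepsilon$. It therefore has no first zero.
\end{proof}

\begin{proposition}\label{prop:AG}
There is a constant $\Lambda$ such that $|A| \leq \Lambda G$ for all $t \leq 0$.
\end{proposition}

\begin{proof}
This is clear under (U), so assume (C). For $t_0 \leq -1$ there is a ball $B(p,c\sqrt{-t_0}) \subset \Omega_{t_0}$ with $|p| \leq C\sqrt{-t_0}$. If $M$ is compact this follows from \eqref{eq:TypeI} and Blaschke's rolling theorem \cite{BS}: a smooth convex body with principal curvatures at most $1/r$ contains a ball of radius $r$. Otherwise, let $x_0$ minimise $z$ on $M_{t_0}$. Then $|x_0| \leq C\sqrt{-t_0}$ by \eqref{eq:proper}. By \eqref{eq:TypeI}, near $x_0$ the hypersurface is a graph with gradient at most $1$ over a disc of radius $c\sqrt{-t_0}$ in $e^\perp$. Since $e \in \TT$, everything above this graph lies in $\Omega_{t_0}$, and we again find the ball.

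Let $H = \tr A$. With $J$ as in \eqref{eq:J}, we now have $H \leq CJ/(-t_0)$ at time $t_0$. Concavity gives $\LL H \leq \kappa H$, and $J \geq -|p|$. By Lemma \ref{lem:MP}, for $t \in [t_0,0]$,
\[H \leq \frac{CJ}{-t_0} \leq \frac{C(|x| + |p|)}{-t_0} + 2CG.\]
Now send $t_0 \to -\infty$.
\end{proof}

\subsection{Ellipticity in flat directions}
We need a continuous, symmetric, nondecreasing, one-homogeneous function $\bar\gamma$ on $\overline{\Gamma}_+$ which agrees with $\gamma$ along the solution.

Under (C) take $\bar\gamma(\lambda) := \inf_{s>0}\gamma(\lambda_1+s,\dots,\lambda_n+s)$. This function is concave and upper semicontinuous. It is also lower semicontinuous, because for each $\varepsilon>0$, all $\mu \in \overline\Gamma_+$ close to $\lambda$ satisfy $\mu_i \geq (1-\varepsilon)\lambda_i$.

Under (U) the principal curvatures lie in a symmetric convex cone $\Gamma_0 \subset \Gamma \cap \overline\Gamma_+$ on which $c \leq \partial_i\gamma \leq C$. We take
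\[\bar\gamma(\lambda) := \inf_{\mu \in \Gamma_0}\Big(\gamma(\mu) + \sum_i \max\{c(\lambda_i - \mu_i), C(\lambda_i-\mu_i)\}\Big).\]
This equals $\gamma$ on $\Gamma_0$, and $\bar\gamma(X) \geq \bar\gamma(Y) + c\tr(X-Y)$ for matrices $X \geq Y \geq 0$.

\begin{lemma}\label{lem:flat}
For each $\Lambda \geq 1$ there is a $\theta \in (0,1]$ such that the following hold for unit vectors $v$.
\begin{itemize}
\item[(i)] At any point of the solution, $A(v,v) \leq \theta G$ implies $a(v,v) \geq \theta$.
\item[(ii)] Let $\delta>0$, and let $X, Y \geq 0$ be symmetric matrices with $|X| \leq \Lambda\bar\gamma(X)$ and $|Y| \leq \Lambda\bar\gamma(Y)$. If $X \geq Y + \delta\, v \otimes v$ and $Y(v,v) \leq \theta\delta$, then $\bar\gamma(X) \geq \bar\gamma(Y) + \theta\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Only the case (C) needs proof. We may increase $\Lambda$ so that Proposition \ref{prop:AG} holds. We claim there is a $\theta_0 \in (0,1]$ such that, whenever $Y \geq 0$, $|Y| \leq \Lambda$, $\bar\gamma(Y) = 1$ and $Y(v,v) \leq \theta_0$,
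\begin{equation}\label{eq:gain}
\bar\gamma(Y + s\,v\otimes v) \geq 1 + \theta_0 s \qquad \text{for } s \in [0,1].
\end{equation}
By concavity it is enough to check $s=1$. If the claim fails, compactness gives $\lambda' = (\lambda_2,\dots,\lambda_n)$ with $\bar\gamma(0,\lambda') = \bar\gamma(1,\lambda') = 1$. The concave nondecreasing function $s \mapsto \bar\gamma(s,\lambda')$ is then identically $1$. On the other hand, average $(0,\lambda')$ with the $n-1$ vectors obtained by exchanging its first entry with another. Concavity and symmetry give the contradiction
\[1 \leq \frac{n-1}{n}\,\bar\gamma\Big(\frac{\lambda_2 + \dots + \lambda_n}{n-1},\lambda'\Big) = \frac{n-1}{n}.\]

Set $\theta := \theta_0/(2\Lambda)$. Differentiating \eqref{eq:gain} at $s=0$ with $Y = A/G$ proves (i). For (ii), scale so that $\delta = 1$ and let $g := \bar\gamma(Y)$. If $g \leq 1/(2\Lambda)$, then $\bar\gamma(X) \geq 1/\Lambda \geq g + \theta$. Otherwise \eqref{eq:gain} applies to $Y/g$ and gives $\bar\gamma(X) \geq g + \theta_0\min\{g,1\} \geq g + \theta$.
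\end{proof}

\section{Noncompact solutions}\label{sec:noncompact}

In this section we show that $M$ is compact. Suppose not, so that $e \in \TT$, and set $w := -\nu\cdot e \geq 0$. We have $\LL w = \kappa w$, and $w = 1$ where $z$ is smallest, so $w > 0$ by the strong maximum principle. It follows that the orthogonal projection $\pi$ onto $e^\perp$ is injective on each $M_t$.

We first make the positivity of $w$ quantitative by comparing low horizontal slices of $M_t$ with high ones. For other uses of two-point functions in nonlinear flows see \cite{ALM}.

\begin{lemma}\label{lem:tilt}
There is a $c>0$ such that $w \geq c$ on $M_t \cap \{z \leq \sqrt{-t}\}$ for all $t \leq -1$.
\end{lemma}

\begin{proof}
It suffices to prove the claim at time $-1$ for every rescaling. All rescalings satisfy $|A| \leq C$ and $z > -R$ for some fixed $R>0$. Let $\mu$ and $\ell \geq 3$ be large and $\varepsilon$ small, to be chosen in that order. Put $E := \exp(\mu(R+2))$ and
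\[\varphi(z,t) := \varepsilon\exp\big(\mu[(R+2)(t+2) - R - z]\big) - \varepsilon, \qquad \psi(z) := \varepsilon E\,\frac{(z-2\ell)^2}{\ell^2}.\]
We take $\varepsilon$ so small that $|\varphi_z| \leq 1$ for $z>-R$ and $|\psi'| \leq 1$ on $[\ell,3\ell]$. We claim that
\[\Theta(x,y,t) := |\pi(y-x)| + \psi(z(y)) - \varphi(z(x),t)\]
is positive for $t\in[-2,-1]$ and $x,y \in M_t$ with $z(x) \leq 2$ and $\ell \leq z(y) \leq 3\ell$.

This domain is compact, and $\pi(y-x) \neq 0$ on it. We have $\varphi \leq 0$ if $t = -2$ or $z(x) = 2$, and $\psi = \varepsilon E > \varphi$ if $z(y) \in \{\ell,3\ell\}$. So if the claim fails, $\Theta$ has a first zero $(x,y,t)$ away from these boundaries. At this point $\varphi>0$, and
\begin{equation}\label{eq:phi}
\varphi_{zz} \geq \varepsilon\mu^2, \qquad \varphi_t = \frac{R+2}{\mu}\varphi_{zz}, \qquad \varphi_z^2 \leq \varepsilon E\varphi_{zz}.
\end{equation}
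Let $\omega := \pi(y-x)/|\pi(y-x)|$. The first-order conditions give
\[\nu(x) = \frac{\omega + \varphi_z e}{W_x}, \qquad \nu(y) = \frac{\omega + \psi' e}{W_y}, \qquad W_x := \sqrt{1+\varphi_z^2}, \quad W_y := \sqrt{1+\psi'^2}.\]
The first sign is fixed by $w(x)>0>\varphi_z$. The second is fixed by $\nu(y)\cdot\omega \geq 0$, which holds because $y - \pi(y-x) \in x + \TT \subset \overline\Omega_t$.

Use orthonormal coordinates $(\xi,z)$ on $\omega^\perp$. Near $x$ and $y$, the flow is the graph in the direction $\omega$ of concave functions $f$ and $g$ respectively. The points $x$ and $y$ have the same $\xi$-coordinate, and on nearby pairs with this property,
\[\Theta = g(\xi,z',t) - f(\xi,z,t) + \psi(z') - \varphi(z,t).\]
Set $X := -D^2f$ at $x$ and $Y := -D^2g$ at $y$. We vary first $\xi$, $z$ and $z'$ with $z'-z$ fixed, then $z'$ alone, then $t$. This gives
\begin{equation}\label{eq:touch}
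X \geq Y + (\varphi_{zz} - \psi'')\,e \otimes e, \qquad Y(e,e) \leq \psi'', \qquad \varphi_t \geq W_xG(x) - W_yG(y).
\end{equation}

The principal curvatures at $x$ are the eigenvalues of $W_x^{-1}PXP$, where $P$ is the diagonal matrix with entries $1,\dots,1,W_x^{-1}$. The $i$-th eigenvalue of $PXP$ lies between $W_x^{-2}$ times the $i$-th eigenvalue of $X$ and that eigenvalue itself. The same is true at $y$. Consequently $X$ is bounded, both $X$ and $Y$ satisfy the norm bounds of Lemma \ref{lem:flat}(ii) with a fixed $\Lambda$, and
\[W_xG(x) \geq W_x^{-2}\bar\gamma(X) \geq \bar\gamma(X) - C\varphi_z^2, \qquad W_yG(y) \leq \bar\gamma(Y).\]
Let $\theta$ be the corresponding constant from Lemma \ref{lem:flat}. Neither $C$ nor $\theta$ depends on $\mu$, $\ell$ or $\varepsilon$.

Choose $\mu := 8(R+2)/\theta$. Then choose $\ell$ so that $2E/\ell^2 \leq \theta\mu^2/2$, which ensures $\psi'' \leq \theta\varphi_{zz}/2$. Lemma \ref{lem:flat}(ii) now applies with $\delta = \varphi_{zz}/2$, and \eqref{eq:phi} and \eqref{eq:touch} give
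\[\frac{\theta}{8}\varphi_{zz} = \varphi_t \geq \Big(\frac{\theta}{2} - C\varepsilon E\Big)\varphi_{zz}.\]
For small $\varepsilon$ this is a contradiction, so $\Theta > 0$.

Finally, let $x \in M_{-1}$ satisfy $z(x) \leq 1$ and $w(x) < 1$. Start at $x + (2\ell - z(x))e \in \overline\Omega_{-1}$ and move in the direction $\pi\nu(x)$ until meeting $M_{-1}$ at a point $y$. Since $\Theta > 0$, the distance $d$ travelled is at least $\varepsilon(\exp(\mu) - 1)$. By convexity,
\[0 \geq (y-x)\cdot\nu(x) \geq d\sqrt{1-w(x)^2} - (2\ell+R)\,w(x),\]
which bounds $w(x)$ from below.
\end{proof}

\begin{proposition}\label{prop:compact}
$M$ is compact.
\end{proposition}

\begin{proof}
Suppose not, and let $t_0 \leq -1$. Since $z > -R\sqrt{-t_0}$ on $M_{t_0}$, Lemma \ref{lem:tilt} gives
\[w \geq \frac{c}{R+1}\Big(1 - \frac{z}{\sqrt{-t_0}}\Big)\]
at time $t_0$. As $\LL w \geq 0 = \LL z$, this persists for $t \geq t_0$ by Lemma \ref{lem:MP}. Sending $t_0 \to -\infty$, we find $w \geq c/(R+1)$ everywhere. In particular $G \leq Cw/\sqrt{-t_0}$ at time $t_0$. Both $G$ and $w$ solve $\LL u = \kappa u$, so this inequality also persists. Sending $t_0 \to -\infty$ once more gives $G \equiv 0$, a contradiction.
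\end{proof}

\section{Compact solutions}\label{sec:compact}

We begin with a lower speed bound. It holds for every admissible speed and will be used again in Section \ref{sec:example}.

\begin{lemma}\label{lem:lower}
Let $\{N_t\}_{t \in [-2,-1]}$ be a compact convex $\gamma$-flow in $B(0,R)$ with $|A| \leq \Lambda G$. Then $G \geq c(\Lambda,R) > 0$ on $N_{-1}$.
\end{lemma}

\begin{proof}
Fix $x_1 \in N_{-1}$, set $u := -\nu(x_1)$, and let $p$ minimise $x \cdot u$ on $N_{-2}$. Take a unit vector $v \perp u$, write $y := x \cdot v$, and define
\[\varphi(y,t) := \varepsilon\exp\big(\mu[y - R + (2R+1)(t+2)]\big) - \varepsilon, \qquad \mu := 4\Lambda(2R+1).\]
Here $\varepsilon$ is so small that $W^2 := 1 + \varphi_y^2 \leq 2$ for $|y| \leq R$. The function $(x-p)\cdot u - \varphi$ is positive at $t=-2$. At a first zero, $u - \varphi_yv$ is normal, and
\[-\nu\cdot(u - \varphi_yv)\,A \geq \varphi_{yy}\,v^\top\otimes v^\top, \qquad |v^\top|^2 = W^{-2}.\]
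Hence $\nu\cdot(u - \varphi_yv) = -W$, and the time derivative gives $\varphi_t \geq WG \geq \varphi_{yy}/(2\Lambda)$. But $\varphi_t = \varphi_{yy}/(4\Lambda)$, so there is no first zero. Thus $(x_1-p)\cdot u \geq \varepsilon(\exp(\mu)-1)$.

The function $J$ in \eqref{eq:J} with $t_0 = -2$ is initially nonnegative and remains so. At $x_1$ this says $2G \geq (x_1-p)\cdot u$.
\end{proof}

Assume now that $\gamma$ is concave or convex, and put $\sigma = 1$ or $\sigma = -1$ accordingly. Rescale time so that $\gamma(1,\dots,1) = 1$. By \eqref{eq:envelope}, Propositions \ref{prop:AG} and \ref{prop:compact}, and Lemma \ref{lem:lower}, all rescalings satisfy
\begin{equation}\label{eq:bounds}
|x| < R, \qquad |A| \leq C, \qquad c \leq G \leq C, \qquad \kappa \leq C.
\end{equation}
Set $B := A/G$ and $N_{ij} := G^{-1}\ddot\gamma(\nabla_iA,\nabla_jA)$. Then $\sigma N \leq 0$ and
\begin{equation}\label{eq:B}
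\LL B = N + 2a^{ij}\,\nabla_i\log G\,\nabla_jB.
\end{equation}
Comparing $\gamma$ with its tangent plane at $I$ gives $\sigma(\tr B - n) \geq 0$. Choose $K \geq 1 + \sup|B - I|$ and define
\[S := \tfrac12|B - I|^2 + \sigma K(\tr B - n), \qquad D := |\nabla B|_a^2 + |N|.\]
Then $S \geq 0$, with equality exactly at umbilic points. Since $-\sigma\tr N \geq |N|$,
\[\LL S - 2a^{ij}\,\nabla_i\log G\,\nabla_jS \leq -D.\]
Monotone quantities of this kind go back to \cite{And}. We see that $\max_{M_t}S$ is nonincreasing. Let $S_\infty < \infty$ be its limit as $t \to -\infty$. On every rescaling, the function $U := G(S_\infty - S)$ satisfies
\begin{equation}\label{eq:U}
U \geq 0, \qquad \LL U \geq \kappa U + GD \geq cD.
\end{equation}

Take rescalings $M_t^j$ with $r_j \to \infty$, and let $x_j$ maximise $S$ on $M^j_{-1}$. After passing to a subsequence,
\[U(x_j,-1) \to 0, \qquad \lambda(x_j,-1) \to \lambda^0 \in \overline\Gamma_+.\]
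The next two lemmas show that $\lambda^0$ is umbilic.

\begin{lemma}\label{lem:positive}
$\lambda^0 \in \Gamma_+$.
\end{lemma}

\begin{proof}
Suppose $\lambda_1^0 = 0$. Let $v$ be a unit eigenvector for $\lambda_1(x_j,-1)$, regarded as a constant vector in $\R^{n+1}$. On $M_t^j$ write $v = V + s\nu$ with $V$ tangent, and set
\[f := B(V,V) + s^2.\]
Then $f(x_j,-1) \to 0$. We have $\nabla s = AV$, $\nabla V = -sA$ and $\nabla_tV = -s\nabla G$, so the Codazzi equations give $\LL V = aA^2V$. In particular $B(\LL V,V) \geq 0$ and $|\nabla V|_a^2 = \kappa s^2$. From \eqref{eq:bounds} and \eqref{eq:B} we obtain
\begin{align*}
\LL\big(B(V,V)\big) &\geq -|N| - C|\nabla G|_a|\nabla B|_a - C|s|\,|\nabla B|_a - Cs^2,\\
\LL (s^2) &\geq -2a(AV,AV) \geq -2G^2B(V,V).
\end{align*}
Hence, for every $\eta \in (0,1)$,
\[\LL f \geq -Cf - 2\eta|\nabla G|_a^2 - C\eta^{-1}D.\]
Here and below the constants are independent of $\eta$ and $j$. The middle term is cancelled by means of $\LL(-G^2) = 2|\nabla G|_a^2 - 2\kappa G^2$. Indeed, if $C_0 \geq 1 + \sup G^2$ and $C_1$ is large, then
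\[\hat f := \exp(C_1(t+2))\big(f + \eta(C_0 - G^2)\big) \qquad\text{satisfies}\qquad \LL\hat f \geq f - C\eta^{-1}D.\]

Next let $\theta$ be as in Lemma \ref{lem:flat}(i), put $\mu := 2(2R+1)/\theta$, and define
\[\varphi := \exp\big(\mu[x\cdot v - R + (2R+1)(t+2)]\big) - 1.\]
Then $\varphi \leq 0$ at $t=-2$, $\varphi \geq 1$ at $t = -1$, and
\[\LL\varphi = \mu(\varphi+1)\big(2R+1 - \mu\,a(V,V)\big).\]
Where $f \leq \theta/2$ we have $|V|^2 \geq 1/2$ and $B(V,V) \leq \theta|V|^2$. There $a(V,V) \geq \theta/2$, and so $\LL\varphi \leq 0$. Elsewhere $\LL\varphi \leq C$. Thus $\LL\varphi \leq C_2f$ everywhere.

By \eqref{eq:U} and the maximum principle, $\varphi \leq C_2\hat f + C\eta^{-1}U$ on $M \times [-2,-1]$. Evaluating at $(x_j,-1)$ and sending $j \to \infty$ gives $1 \leq C\eta$, which is false for small $\eta$.
\end{proof}

Under either (C) or (U) we now know that $\lambda^0 \in \Gamma \cap \Gamma_+$. The equation is therefore uniformly parabolic wherever the curvatures are close to a multiple of $\lambda^0$, though it may still degenerate elsewhere.

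\begin{lemma}\label{lem:umbilic}
$\lambda_1^0 = \dots = \lambda_n^0$.
\end{lemma}

\begin{proof}
Regard $\kappa$ as a two-homogeneous function of $\lambda$. For $t \in [-2,-1]$ set
\[\lambda^0(t) := \big(1 - 2\kappa(\lambda^0)(t+1)\big)^{-1/2}\lambda^0,\]
which solves $\frac{d}{dt}\lambda = \kappa(\lambda)\lambda$. On $M_t^j$ define
\[p_k := \tr(A^k) - \sum_i\lambda_i^0(t)^k, \qquad f := \sum_{k=1}^n p_k^2.\]
There is an $f_0 > 0$ such that, wherever $f \leq f_0$, the principal curvatures lie in a fixed compact subset of $\Gamma \cap \Gamma_+$. At such points $cI \leq a \leq CI$, and $\ddot\gamma$ is bounded. Moreover, in a principal frame the Codazzi equations give
\[B_{kk}\nabla_iG = G(\nabla_kB_{ik} - \nabla_iB_{kk}), \qquad k \neq i.\]
Since $n \geq 2$, it follows that $|\nabla A|^2 \leq C|\nabla B|^2 \leq CD$. By \eqref{eq:evol},
\[\big|\LL p_k - h_k(\lambda) + h_k(\lambda^0(t))\big| \leq CD, \qquad h_k(\lambda) := k\,\kappa(\lambda)\sum_i\lambda_i^k.\]
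A smooth symmetric function on $\R^n$ is a smooth function of the first $n$ power sums \cite{Gla}. Applying this to a cutoff of $h_k$, we get $|h_k(\lambda) - h_k(\lambda^0(t))| \leq C\sqrt f$. Therefore $\LL f \geq -Cf - CD$ wherever $f \leq f_0$.

By \eqref{eq:U}, for suitable $C_3$ and $C_4$ the function
\[\Psi := \exp(C_3(t+2))f + C_4U \geq f\]
satisfies $\LL\Psi \geq 0$ on $\{\Psi < f_0\}$. Also $\Psi(x_j,-1) \to 0$. Let $\chi$ be smooth, concave and nondecreasing, equal to the identity near $0$, and constant on $[f_0,\infty)$. Define $\tilde a := a$ on $\{\Psi<f_0\}$ and $\tilde a := I$ elsewhere. Then
\[(\partial_t - \tilde a^{ij}\nabla_i\nabla_j)\chi(\Psi) \geq 0 \qquad \text{on all of } M \times [-2,-1].\]

By \eqref{eq:bounds}, the connected flows $M_t^j$ are covered by a bounded number of graphical charts of uniform size. In these charts the operator above is uniformly parabolic with bounded measurable coefficients. The Krylov-Safonov weak Harnack inequality (\cite{KS}, \cite[Chapter VII]{Lie}) bounds the $L^p$ mean of a nonnegative supersolution over a cylinder, for some $p>0$, by a multiple of its infimum over a later cylinder. We apply it along chains of cylinders of bounded length starting at $(x_j,-1)$. This shows that $\chi(\Psi)$, and hence $f$, tends to zero in measure over the time interval $[-\frac74,-\frac32]$.

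Along a subsequence we therefore find times $\tau_j \to \tau$ with $\int_{M^j_{\tau_j}}|\lambda - \lambda^0(\tau)| \to 0$. Let $H_k := \sigma_k/\binom nk$. The Minkowski identities for a closed hypersurface state that
\[\int H_1\,x\cdot\nu = \int 1, \qquad \int H_2\,x\cdot\nu = \int H_1.\]
The areas of $M^j_{\tau_j}$ are bounded above and away from zero. Passing to the limit gives $H_2 = H_1^2$ at $\lambda^0(\tau)$, which holds only if all the entries of $\lambda^0(\tau)$ are equal.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:concave} and \ref{thm:uniform}]
In Section \ref{sec:estimates} we split off a maximal Euclidean factor and dealt with the case where the remaining factor is a curve. In all other cases that factor is compact by Proposition \ref{prop:compact}. If $\gamma$ is convex or concave, Lemmas \ref{lem:positive} and \ref{lem:umbilic} give $S_\infty = \lim_j S(x_j,-1) = 0$. Hence $S \equiv 0$, so the compact factor is totally umbilic at every time and is a shrinking sphere.
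\end{proof}

\section{A nonspherical solution for a convex speed}\label{sec:example}

In this section we prove Theorem \ref{thm:example}. Write points of $\R^{n+1}$ as $(x',z)$, and consider hypersurfaces of revolution $|x'|^2 = \rho(z,t)$. Their principal curvatures are $2(4\rho+\rho_z^2)^{-1/2}(q,1,\dots,1)$, where
\begin{equation}\label{eq:q}
q = q[\rho] := \frac{\rho_z^2 - 2\rho\rho_{zz}}{4\rho+\rho_z^2} = 1 - \frac{\rho(4+2\rho_{zz})}{4\rho+\rho_z^2}.
\end{equation}
With $f(q) := \gamma(q,1,\dots,1)$, the flow equation becomes
\begin{equation}\label{eq:rot}
\rho_t = -2f(q).
\end{equation}
Put $s := -2t$. A function $\bar\rho(z,t) := s\,\varrho(|z|/\sqrt s)$ solves \eqref{eq:rot} exactly when
\begin{equation}\label{eq:shrinker}
f(Q) = \alpha, \qquad\text{where}\quad Q := q[\varrho], \quad \alpha := \varrho - \tfrac12z\varrho'.
\end{equation}
We choose the profile $\varrho$ first and read off the speed from \eqref{eq:shrinker}.

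\subsection{The speed}
Set $P := -\varrho'/(2z)$.

\begin{lemma}\label{lem:speed}
There are constants $\varepsilon \in (0,\frac12)$, $m>2$ and $L>0$, a convex admissible speed $\gamma$ on $\Gamma_+$, and a function $\varrho \in C^\infty((0,L])$ solving \eqref{eq:shrinker}, with the following properties.
\begin{itemize}
\item[(i)] $\varrho = 1 - (z/L)^m$ for $z \leq L/2$, and $\varrho(L) = 0$.
\item[(ii)] $Q$ increases from $0$ to $1$, and $Q > (1+\varepsilon)P > 0$ on $(0,L]$.
\item[(iii)] $f(0+) = 1$, and $(1-q)f(q)$ is decreasing on $(0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the profile.} For small $\varepsilon$ let
\[m := \frac{2}{1-\varepsilon}, \qquad \beta := 1 + (n+1)\varepsilon, \qquad L := \frac{m\sqrt\beta}{2}, \qquad y := (z/L)^m, \qquad \varrho := 1-y.\]
Direct computation gives
\[\alpha = 1 + \frac{\varepsilon y}{1-\varepsilon}, \qquad P = \frac{(1-\varepsilon)y^\varepsilon}{\beta}, \qquad Q = \frac{\mathcal N}{\mathcal D} := \frac{y^\varepsilon(1+\varepsilon-\varepsilon y)}{\beta(1-y) + y^{1+\varepsilon}},\]
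and
\[\mathcal N_y = \varepsilon(1+\varepsilon)y^{\varepsilon-1}(1-y), \qquad -\mathcal D_y = n\varepsilon + (1+\varepsilon)(1-y^\varepsilon).\]
Hence $1 \leq \mathcal D \leq \beta$, $Q_y>0$, $Q_y(1) = n\varepsilon$, and $Q/P \geq 1/(1-\varepsilon)$. This gives (ii). Furthermore
\[\mathcal N_{yy} \leq -\varepsilon(1-\varepsilon^2)y^{\varepsilon-2}, \qquad \mathcal D_{yy}>0, \qquad |\mathcal D_y| \leq \varepsilon(n + 2|\log y|).\]
Since $y|\log y|$ is bounded on $(0,1]$, for small $\varepsilon$ we obtain
\[Q_{yy} \leq \frac{\mathcal N_{yy}}{\beta} + 2\mathcal N_y|\mathcal D_y| + 2\mathcal N\mathcal D_y^2 \leq -\varepsilon y^{\varepsilon-2}\Big(\frac{1-\varepsilon^2}{\beta} - C(n)\varepsilon\Big) < 0.\]
Fix such an $\varepsilon$ and define $f$ on $(0,1]$ by $f(Q) = \alpha$. As $\alpha$ is affine in $y$,
\begin{equation}\label{eq:f}
f'>0, \qquad f''>0, \qquad f(0+) = 1, \qquad f(1) = nf'(1) = \frac{1}{1-\varepsilon}.
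\end{equation}
In particular $f' < 1 < f$, which gives (iii).

\emph{Step 2: a correction at the pole.} Let $x_0 := 1-\varepsilon$. By \eqref{eq:f}, the curve $q \mapsto (q/f,1/f)$ is the graph of a function $Y$ on $(0,x_0]$ with $Y' = -f'/(f-qf')$. Thus
\[Y'<0, \qquad Y''<0, \qquad Y(x_0) = x_0, \qquad Y'(x_0) = -\frac{1}{n-1}.\]
Set $b := (n-1)^2|Y''(x_0)|/n$ and $\hat\Phi(x) := (x-x_0) + \frac b2(x-x_0)^2$. Then $\hat\Phi + (n-1)\hat\Phi\circ Y$ is $O(|x-x_0|^3)$. Equivalently, with $v := z-L$,
\[\mathcal E := \hat\Phi(Q/\alpha) + (n-1)\hat\Phi(1/\alpha) = O(v^3).\]

We modify $\varrho$ so that $\mathcal E$ vanishes to infinite order. Suppose we add $dv^{k+1}$ to $\varrho$, where $k \geq 3$. Up to $O(v^{k+1})$, this changes $\alpha$ by $-\frac L2(k+1)dv^k$ and, by \eqref{eq:q}, changes $Q$ by $L\alpha(L)^{-1}k(k+1)dv^k$. So $\mathcal E$ changes by
\[L\,\alpha(L)^{-2}(k+1)(k+\tfrac n2)\,dv^k + O(v^{k+1}).\]
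The Taylor coefficients of $\mathcal E$ can thus be removed one at a time, and Borel's lemma gives a smooth correction of size $O(v^4)$ which removes them all.

Let $0 \leq \chi \leq 1$ be smooth, supported in $[-1,1]$, and equal to $1$ near $0$. Multiply the correction by $\chi(v/\eta)$. In \eqref{eq:q} the second derivative carries the factor $\varrho = O(v)$, so $\alpha$ and $Q$ change by $O(\eta)$ in $C^2$, and only where $|v| \leq \eta$. Their $2$-jets at $L$ are unchanged. For small $\eta$ the new profile therefore retains (i)--(iii) and \eqref{eq:f}, with the same $b$. From now on $\varrho$, $f$ and $Y$ refer to this profile.

\emph{Step 3: extension to $\Gamma_+$.} For a new small $\eta$, define $\Phi$ on $[x_0,\infty)$ by
\[\Phi(x_0) = 0, \qquad \Phi'(x_0) = 1, \qquad \Phi''(x) = b\,\chi((x-x_0)/\eta).\]
On $(0,x_0]$ set $\Phi := -(n-1)\Phi\circ Y$. By Step 2, $\Phi$ is smooth at $x_0$. Clearly $\Phi'>0$. On $(0,x_0]$ we have
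\[\frac{\Phi''}{n-1} = \Phi'(Y)|Y''| - \Phi''(Y)Y'^2.\]
This is positive where $Y \geq x_0+\eta$. The remaining points are within $O(\eta)$ of $x_0$, and there it is at least $(1-\frac1n)|Y''(x_0)| - O(\eta)$. So $\Phi$ is convex if $\eta$ is small.

Define $\gamma$ on $\Gamma_+$ by the equation
\[\sum_{i=1}^n\Phi\big(\lambda_i/\gamma(\lambda)\big) = 0.\]
This has a unique positive solution, and by the implicit function theorem $\gamma$ is an admissible speed. It is convex, because it is one-homogeneous and $\{\gamma \leq 1\} = \{\sum_i\Phi(\lambda_i) \leq 0\}$ is convex. By construction $\gamma(q,1,\dots,1) = f(q)$ for $q \in (0,1]$.
\end{proof}

The self-similar solution $\bar\rho$ is not itself a $\gamma$-flow, since its curvatures reach $\partial\Gamma_+$ at $z=0$. We use it to build barriers.

\subsection{The solution}
Let $\zeta := \sqrt{1+z^2}$ and $Z := \varepsilon + \zeta$. Fix $T<0$ with $L\sqrt{-2T} > 2(1+\varepsilon)$. Extend $\varrho$ by zero beyond $L$, and for $t \leq T$ define
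\[I_t := \{|x'|^2 < \bar\rho(Z,t)\}, \qquad O_t := \{|x'|^2 < \bar\rho(\varepsilon+|z|,t)\}.\]
Then $\overline I_t \subset O_t$, and $O_t$ is the intersection of two translates of the self-similar domain.

\begin{lemma}\label{lem:barrier}
The hypersurfaces $\partial I_t$ are smooth and strictly convex, and move inward with normal speed at least $G$. Their curvature ratio satisfies $(1-\zeta^{-2})Q < q \leq Q$, where $Q$ is evaluated at $Z/\sqrt s$.
\end{lemma}

\begin{proof}
Smoothness at the poles follows from $\varrho'(L)<0$. Let $\rho(z,t) := \bar\rho(Z,t)$. Insert $Z_z^2 = 1-\zeta^{-2}$, $Z_{zz} = \zeta^{-3}$ and $\bar\rho_z(Z,t) = -2PZ$ into \eqref{eq:q}. This gives
\[q = Q - \frac{4\rho}{4\rho+\rho_z^2}\,\frac{1}{\zeta^2}\Big(Q - \frac{Z}{\zeta}P\Big).\]
Since $Z/\zeta \leq 1+\varepsilon$, the bounds for $q$ follow from Lemma \ref{lem:speed}(ii). Hence $q>0$, and $\rho_t = -2f(Q) \leq -2f(q)$.
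\end{proof}

As in the construction of ancient ovals (see \cite{HH}), we take a limit of solutions which start further and further in the past. Let $t_j \to -\infty$, and let $M_t^j = \partial\Omega_t^j$ be the $\gamma$-flow starting from $\partial I_{t_j}$ at time $t_j$. By Andrews \cite{And}, a convex admissible speed on $\Gamma_+$ contracts every compact strictly convex hypersurface to a point through smooth strictly convex hypersurfaces. By uniqueness, $M_t^j$ is described by a function $\rho$ which is even in $z$. The comparison principle shows that $M_t^j$ exists on $[t_j,T]$ and
\begin{equation}\label{eq:sandwich}
I_t \subset \Omega_t^j \subset O_t.
\end{equation}
For the second inclusion, note that a first contact with $\partial O_t$ would be a contact with a translate of the self-similar solution away from its equator, where it is a smooth $\gamma$-flow.

The key point is that the limit cannot lose strict convexity.

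\begin{lemma}\label{lem:strict}
For each $\tau \leq T$ there is a $c(\tau)>0$ such that, for all large $j$, we have $c(\tau) \leq q \leq 1$ on $M_t^j$ for $t \in [\tau,T]$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:q} and using \eqref{eq:rot}, we find that away from the poles
\begin{equation}\label{eq:qevol}
q_t = \frac{4\rho\,f(q)_{zz} - 4\rho_z(1-q)f(q)_z}{4\rho+\rho_z^2} + \frac{2\nu_{n+1}^2}{\rho}\,(1-q)f(q),
\end{equation}
where $\nu_{n+1}^2 = \rho_z^2/(4\rho+\rho_z^2)$. At the poles $q=1$. By the maximum principle the inequality $q \leq 1$ is preserved, and $\min q$ is nondecreasing.

Next we claim that
\[\Delta(t) := \max\{q(z_1,t) - q(z_2,t) : 0 \leq z_1 \leq z_2\}\]
is nonincreasing. Suppose $\Delta(t)>0$ is attained at $(z_1,z_2)$. Then $z_1<z_2$, and $z_2$ is not a pole. So $z_2$ is a local minimum of $q$, and $z_1$ is a local maximum (by evenness, if $z_1=0$). By convexity, $\nu_{n+1}^2/\rho$ is increasing for $z \geq 0$. The function $(1-q)f(q)$ is nonnegative and decreasing in $q$. Hence \eqref{eq:qevol} gives $q_t(z_1,t) \leq q_t(z_2,t)$, which proves the claim.

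Since $Q$ is increasing and $Q(0+) = 0$, Lemma \ref{lem:barrier} shows that
\[\Delta(t_j) \leq \sup_z\,\zeta^{-2}Q\big(Z/\sqrt{-2t_j}\big) \to 0.\]
Thus $\min q(\cdot,t) \geq q(0,t) - o(1)$ as $j \to \infty$, uniformly in $t$. It remains to bound $q(0,t)$ from below, independently of $j$, at some time $t \leq \tau$.

Let $\delta := m/2-1 > 0$. By \eqref{eq:sandwich} and Lemma \ref{lem:speed}(i),
\[-b_1s^{-\delta} \leq \rho(0,t) - s \leq -b_2s^{-\delta}, \qquad b_1 := \Big(\frac{1+\varepsilon}{L}\Big)^m, \quad b_2 := \Big(\frac{\varepsilon}{L}\Big)^m.\]
Fix $k$ with $b_1k^{-\delta} \leq b_2/2$. Once $t_j \leq k\tau$, integrating \eqref{eq:rot} gives
\[2\int_{k\tau}^\tau\big(f(q(0,t)) - 1\big)\,dt \geq \frac{b_2}{2}(-2\tau)^{-\delta}.\]
Since $f(0+) = 1$, this provides the required bound at some $t \in [k\tau,\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Convexity of $\gamma$ gives $G \geq \gamma(1,\dots,1)H/n$ and $\tr a \leq \gamma(1,\dots,1)$. Hence $|A| \leq CG$ and $\kappa \geq G^2/\tr a \geq cG^2$. By \eqref{eq:sandwich},
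\[B(0,c\sqrt{-t}) \subset \Omega_t^j \subset B(0,C\sqrt{-t}).\]

We bound the speed by Tso's argument \cite{Tso}. Fix $\tau \in [t_j/2,T]$. On $[2\tau,\tau]$ we have $2r \leq x\cdot\nu \leq Cr$ with $r = c\sqrt{-\tau}$. By \eqref{eq:evol}, at a spatial maximum of $u := G/(x\cdot\nu - r)$,
\[\partial_tu \leq 2u^2 - \frac{r\kappa u}{x\cdot\nu - r} \leq 2u^2 - cr^2u^3.\]
It follows that $u \leq Cr^{-2}$ at time $\tau$. Together with Lemma \ref{lem:lower}, this gives
\[G \geq \frac{c}{\sqrt{-t}}, \qquad |A| \leq \frac{C}{\sqrt{-t}} \qquad \text{for } t \in [t_j/2,T],\]
with constants independent of $j$.

By these bounds and Lemma \ref{lem:strict}, on each compact time interval the principal curvatures of $M_t^j$ lie in a fixed compact subset of $\Gamma_+$ for large $j$. Since $\gamma$ is convex, Krylov's interior $C^{2,\alpha}$ estimate \cite{Kry} and the Schauder estimates apply. A subsequence therefore converges smoothly to a compact, strictly convex ancient $\gamma$-flow $\{M_t\}_{t \leq T}$. After a shift of time, it satisfies \eqref{eq:TypeI}.

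By \eqref{eq:sandwich}, as $t \to -\infty$ the hypersurfaces $M_t/\sqrt{-2t}$ converge in the Hausdorff sense to the boundary of $\{|x'|^2 < \varrho(|z|)\}$. This is not a sphere, by Lemma \ref{lem:speed}(i). Hence $M_t$ is not a shrinking sphere.
\end{proof}

\end{document}
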